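\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact bifurcations between acoustic and optic breathers in a diatomic Fermi-Pasta-Ulam chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A diatomic Fermi-Pasta-Ulam chain with a hard potential carries acoustic breathers, with frequencies in the phonon gap, and optic breathers, with frequencies above the spectrum. At the mass ratio $m=1/(k^2-1)$ the upper edges of the two bands are in $1:k$ resonance. For $k=3$ and even potentials, James and Kastner found mixed breathers interpolating between the two types, by numerical continuation and a formal continuum limit. We prove that mixed breathers exist, for every $k\geq3$ and without assuming the potential to be even, and also for $k=2$ if there is no cubic term. They fill a sector of the parameter plane, bounded by a bifurcation line of acoustic breathers and a period multiplying line of optic breathers. The order of these two lines is reversed between $k=7$ and $k=8$. At each resonance we also obtain breathers which are not time-reversible and which are connected to both classical types by exact pitchforks. For the reversible breathers of James and Kastner, the imperfection of the pitchforks is at most exponentially small.
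\end{abstract}

\section{Introduction}

A discrete breather is an oscillation of a nonlinear lattice which is periodic in time and localized in space. Such solutions occur in many Hamiltonian lattices \cite{MA,FW}, typically when no multiple of their frequency meets the phonon spectrum. In a lattice with several phonon bands, different harmonics of one breather may approach different band edges at the same time. Breathers of different types then interact even at small amplitude.

The diatomic Fermi-Pasta-Ulam (FPU) chain is a simple model in which this happens. Its breathers were constructed for small mass ratios by Livi, Spicci and MacKay \cite{LSM} and by Yoshimura \cite{Yo}. James and Noble \cite{JN} treated arbitrary mass ratios near a single band edge. Related chains have since been studied by computer-assisted proofs \cite{AK} and by continuum limits \cite{HLW}.

The closest work is that of James and Kastner \cite{JK}. They considered even potentials near the ``corner'' of parameter space where the top of the optic band is three times the top of the acoustic band. They reduced the problem rigorously to a four-dimensional map. From it they derived formally two coupled differential equations, whose local bifurcations match numerically computed branches of mixed breathers. The existence of the corresponding exact solutions was left open. They also predicted similar bifurcations at the other corners, further bifurcation lines on the acoustic branch, and an extension to non-even potentials. We know of no later proof of these statements.

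In the present paper we prove them, except at the corner $k=2$ when the potential has a cubic term. We follow the mixed breathers along the whole branch from one bifurcation to the other. Two features go beyond the picture of \cite{JK}. The first is that the two bifurcation lines change places at resonances of order $k\geq8$. The second is a family of breathers without time-reversal symmetry. Irreversible periodic solutions are familiar as extended states \cite{CAR}, whereas phase-shifted multibreathers are excluded in weakly coupled Klein-Gordon chains with nearest-neighbour interactions \cite{Kou}. In our solutions the phase shift occurs between two harmonics.

Section \ref{sec:chain} introduces the model and section \ref{sec:results} states the results. The reduction to envelope equations is performed in section \ref{sec:red}, and their continuum limit is analysed in section \ref{sec:limit}. Section \ref{sec:proof} completes the proofs and compares the outcome with \cite{JK}. Section \ref{sec:sum} lists what remains open.

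\section{Diatomic FPU chain}\label{sec:chain}

We consider
\begin{equation}\label{newton}
M_n\ddot X_n=V'(X_{n+1}-X_n)-V'(X_n-X_{n-1}),\qquad n\in\Z,
\end{equation}
with $M_n=1/m$ for even $n$, $M_n=1$ for odd $n$, and $0<m<1$. The potential is analytic near $0$ and hard, in the sense that
\[
V(r)=\tfrac12r^2+\tfrac\alpha3r^3+\tfrac\beta4r^4+O(r^5),\qquad B:=3\beta-4\alpha^2>0 .
\]
The squared phonon frequencies fill the acoustic band $[0,2m]$ and the optic band $[2,2(1+m)]$.

As in \cite{J,JN}, we use the forces $y_n=V'(X_{n+1}-X_n)$ as unknowns. They are functions of $\tau=\omega t\in\T=\R/2\pi\Z$, and a \emph{breather} is a nonzero solution with $y\in\ell^2(\Z;H^1(\T))$. By \eqref{newton} the time average of $y_n$ is independent of $n$, hence zero. Put
\[
N(y)=(V')^{-1}(y)-y=-\alpha y^2+\gamma y^3+O(y^4),\qquad\gamma=2\alpha^2-\beta,
\]
and $(Ly)_n=(y_n-y_{n+1})/M_{n+1}+(y_n-y_{n-1})/M_n$. Taking differences in \eqref{newton} gives
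\begin{equation}\label{force}
\cD y+\Pi N(y)=0 .
\end{equation}
Here $\Pi$ removes the time average, and $\cD$ acts on the harmonic $e^{ij\tau}$, $j\ne0$, as $1-L/(j\omega)^2$. Conversely, a zero-mean solution of \eqref{force} gives a periodic solution of \eqref{newton}: integrate the equation for $X_0$ and set $X_{n+1}-X_n=y_n+N(y_n)$.

If no $(j\omega)^2$ with $j\neq0$ lies in a band, the kernel of $\cD^{-1}$ decays exponentially. Then $\|y_n\|\le C\sum_{l}e^{-|n-l|/C}\|y_l\|^2$, and since $\|y_n\|\to0$, the breather is exponentially localized. This applies to all solutions below.

\section{Discrete breathers close to the corners}\label{sec:results}

\subsection{Parameters and symmetries}

The corner of order $k\ge2$ is defined by $\omega^2=2m$ and $k^2\omega^2=2(1+m)$, that is,
\[
m=m_k=\frac1{k^2-1},\qquad\omega^2=2m_k .
\]
There the harmonics $1<j<k$ lie in the gap and the harmonics $j>k$ lie above the spectrum. Throughout the paper we assume
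\begin{equation}\label{hyp}
k\geq3,\qquad\text{or}\qquad k=2\ \text{ and }\ \alpha=0 .
\end{equation}
Set
\[
d_1=\frac1{1-m_k},\qquad d_2=\frac{m_k}{(1+m_k)^2},\qquad\rho=\frac{d_1}{d_2}=\frac{k^4}{k^2-2}\geq8 .
\]
The nonresonant wedge at the corner is parameterized by $\eps,\Omega>0$ through
\begin{equation}\label{param}
1-\frac{2m}{\omega^2}=d_1\eps^2,\qquad1-\frac{2(1+m)}{k^2\omega^2}=d_2\Omega^2\eps^2 .
\end{equation}

Let $c=0$ or $c=1$, corresponding to breathers centred on a heavy or a light mass. We impose the symmetry
\begin{equation}\label{sym}
y_{2c-1-n}\big((1-c)\pi-\tau\big)=y_n(\tau),
\end{equation}
which combines a reflection of the chain with a reversal of time. We put
\[
\varphi=0\quad\text{if $c=0$ and $k$ is odd},\qquad\varphi=\pi/2\quad\text{otherwise}.
\]
The force patterns of the two upper band edges are the $4$-periodic sequence $e$ with $(e_0,e_1,e_2,e_3)=(1,1,-1,-1)$, and $f_n=(-1)^n$. With $x_n=\eps(n+\frac12-c)$, define
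\begin{equation}\label{ansatz}
y[u,v]_n(\tau)=\eps\sqrt{d_1/B}\,\Big(e_nu(x_n)e^{i\tau}+f_nv(x_n)e^{i(k\tau+\varphi)}\Big)+\text{c.c.}
\end{equation}
Errors are measured in the norm
\[
\|y\|_\eps^2=\eps^{-1}\sum_n\|y_n\|_{H^1(\T)}^2+\eps^{-3}\sum_n\|y_{n+4}-y_n\|_{H^1(\T)}^2 .
\]
For fixed $u,v$ the ansatz has norm of order one, and $\sup_{n,\tau}|y_n|\le C\eps\|y\|_\eps$.

The envelopes will solve, in the limit $\eps\to0$,
\begin{equation}\label{cnls}
-u''+u=(|u|^2+2|v|^2)u,\qquad-v''+\Omega^2v=\rho\,(2|u|^2+|v|^2)v .
\end{equation}
This system has the acoustic solution $(a_*,0)$ and the optic solution $(0,b_*)$, where $a_*=\sqrt2\sech x$ and $b_*=\sqrt{2/\rho}\,\Omega\sech\Omega x$. Define $s_A,s_O>1$ by
\begin{equation}\label{s}
s_A(1+s_A)=4\rho,\qquad\frac{4s_O^2}{1+s_O}=\rho .
\end{equation}
The inequality $s_A>s_O$ is equivalent to $(1+s_A)^2<16s_A$, hence to $\rho<26+15\sqrt3\approx51.98$. Now $\rho$ increases with $k$, and equals $2401/47\approx51.09$ for $k=7$ and $2048/31\approx66.06$ for $k=8$. Therefore
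\begin{equation}\label{order}
s_O<s_A\quad\text{for }k\le7,\qquad s_A<s_O\quad\text{for }k\geq8 .
\end{equation}
Let $I$ be the open interval with endpoints $s_A$ and $s_O$. In section \ref{sec:limit} we construct an arc $(a_\Omega,b_\Omega)$, $\Omega\in\bar I$, of even solutions of \eqref{cnls}. They are positive for $\Omega\in I$, and the arc joins $(a_*,0)$ at $\Omega=s_A$ to $(0,b_*)$ at $\Omega=s_O$.

\subsection{Main results}

A breather is \emph{time-reversible} if it is even in $\tau$ after some time shift. We say that it is \emph{$\delta$-close to the arc} if
\[
\|y-y[a_{\Omega'},\pm b_{\Omega'}]\|_\eps+|\Omega-\Omega'|<\delta
\]
for some $\Omega'\in\bar I$ and some sign.

\begin{theorem}\label{main}
Assume $B>0$ and \eqref{hyp}, and let $c\in\{0,1\}$. There are $\eps_0,\delta,\nu,C>0$ and continuous functions
\[
\Omega_A(\eps)=s_A+O(\eps),\qquad\Omega_O(\eps)=s_O+O(\eps),
\]
with the following properties for $0<\eps<\eps_0$. Let $I_\eps$ be the open interval between $\Omega_A$ and $\Omega_O$, and let $\Omega\mapsto\hat\Omega$ be the affine map sending $\Omega_A$ to $s_A$ and $\Omega_O$ to $s_O$.
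\begin{enumerate}
\item[(i)] Let $\varphi=\pi/2$. For every $\Omega\in I_\eps$ there is a breather $y^\Omega$ with the symmetry \eqref{sym} and minimal period $2\pi/\omega$ such that
\[
\|y^\Omega-y[a_{\hat\Omega},b_{\hat\Omega}]\|_\eps\le C\eps .
\]
It is not time-reversible and depends analytically on $\Omega$. At $\Omega_A$ the family ends in a nondegenerate pitchfork on a branch of acoustic breathers. At $\Omega_O$ it ends in a nondegenerate pitchfork on a branch of optic breathers of minimal period $2\pi/(k\omega)$.

Up to time shifts and time reversal, the breathers with the symmetry \eqref{sym} which are $\delta$-close to the arc are among the following: the $y^\Omega$, one acoustic breather for each $\Omega$ near $s_A$, and one optic breather for each $\Omega$ near $s_O$.

\item[(ii)] Let $\varphi=0$, and let $\Omega$ be at distance at least $e^{-\nu/\eps}$ from $\Omega_A$ and $\Omega_O$. If $\Omega\in I_\eps$, there are two breathers $y^{\Omega,\pm}$, even in $\tau$, with the symmetry \eqref{sym} and minimal period $2\pi/\omega$, such that
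\[
\|y^{\Omega,\pm}-y[a_{\hat\Omega},\pm b_{\hat\Omega}]\|_\eps\le C\eps .
\]
For $\Omega$ at this distance from the endpoints, inside or outside $I_\eps$, the uniqueness statement of (i) holds with $y^{\Omega,\pm}$ in place of $y^\Omega$. At both ends, the bifurcation equation differs from that of a nondegenerate pitchfork by $O(e^{-\nu/\eps})$.
\end{enumerate}
\end{theorem}

Case (i) occurs for every $k$, since $c=1$ always gives $\varphi=\pi/2$. The order of the two bifurcations is given by \eqref{order}.

The acoustic branch has further bifurcations. For integers $0\le p<s_A$, let $\psi_p$ be the real normalized eigenfunction of $-\partial_x^2-s_A(s_A+1)\sech^2x$ with eigenvalue $-(s_A-p)^2$. It has $p$ zeros and parity $(-1)^p$, and $\psi_0$ is a positive multiple of $\sech^{s_A}x$.

\begin{theorem}\label{nodal}
Under the same assumptions, let $1\le p<s_A$. There are $\lambda_0,C>0$ such that, for $C\eps\le|\lambda|\le\lambda_0$, there is a breather with the symmetry \eqref{sym} and
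\[
\Omega=s_A-p+O(\lambda^2+\eps/|\lambda|),\qquad\|y-y[a_*,\lambda i^p\psi_p]\|_\eps=O(\lambda^2+\eps).
\]
Suppose that $p$ is even and $\varphi=\pi/2$, or that $p$ is odd and $\varphi=0$, or that $V$ and $k$ are both even. Then these breathers extend to a branch $|\lambda|\le\lambda_0$ which is symmetric under $\lambda\to-\lambda$ and leaves the acoustic branch at $\Omega=s_A-p+O(\eps)$.
\end{theorem}

\section{Reduction near critical parameter values}\label{sec:red}

We use a Lyapunov-Schmidt reduction in Fourier space, in the spirit of the long wave analysis of Friesecke and Pego \cite{FP}. It does not require solutions to be even in time.

\subsection{Formulation of the FPU system for envelopes}

Put $g=ef$. The patterns $1,e,f,g$ form an orthogonal basis of the $4$-periodic sequences and a group under multiplication. Cutting the Brillouin zone into four arcs, we write each $y$ uniquely as
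\[
y_n(\tau)=\eps\,Y(x_n,n\bmod4,\tau),
\]
where the Fourier transform of $Y$ in $x$ is supported in $|\zeta|\le\pi/(4\eps)$. Let $\cX^l=H^l(\R;H^1(\T;\R^4))$. Under pointwise multiplication, $\cX^1$ is a Banach algebra and $\cX^0$ is a module over it. By Parseval's identity, $\|y\|_\eps$ and $\|Y\|_{\cX^1}$ are equivalent uniformly in $\eps$.

Let $\cP$ be the cutoff to $|\zeta|\le\pi/(4\eps)$. For $Z\in\cX^1$, let $\cA Z$ be the band-limited function having the same values as $Z$ at the points $(x_n,n\bmod 4)$. Its Fourier transform is the sum over $j\in\Z$ of the translates $\hat Z(\zeta+j\pi/2\eps)$, each multiplied by a unitary $4\times4$ matrix, which is the identity for $j=0$. The Cauchy-Schwarz inequality in $j$ gives
\begin{equation}\label{alias}
\|(\cA-\cP)Z\|_{\cX^l}\le C\eps^{1-l}\|(1-\cP)Z\|_{\cX^1},\qquad l=0,1 .
\end{equation}
So $\cA$ is uniformly bounded on $\cX^1$, and $\cA-1=O(\eps)$ from $\cX^1$ to $\cX^0$ and from $\cX^2$ to $\cX^1$. Equation \eqref{force} becomes
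\begin{equation}\label{env}
\cD Y+\eps^{-1}\Pi\cA N(\eps Y)=0 .
\end{equation}

To find the symbol of $L$, write
\[
(Ly)_n=(1+m)y_n-\tfrac{1+m}2(y_{n+1}+y_{n-1})-\tfrac{1-m}2f_n(y_{n+1}-y_{n-1}),
\]
and use $e_{n\pm1}=\pm g_n$, $g_{n\pm1}=\mp e_n$. With $\kappa=\eps\zeta\in[-\frac\pi4,\frac\pi4]$, the symbol splits into two blocks, in the bases $(e,g)$ and $(f,1)$ respectively:
\[
\begin{pmatrix}1+m-(1-m)\cos\kappa&i(1+m)\sin\kappa\\-i(1+m)\sin\kappa&1+m+(1-m)\cos\kappa\end{pmatrix},
\]
\[
\begin{pmatrix}(1+m)(1+\cos\kappa)&-i(1-m)\sin\kappa\\i(1-m)\sin\kappa&(1+m)(1-\cos\kappa)\end{pmatrix}.
\]
The lower eigenvalue of the first block and the upper eigenvalue of the second are
\begin{align*}
\Lambda_A&=1+m-\sqrt{(1-m)^2+4m\sin^2\kappa}=2m-\tfrac{2m}{1-m}\kappa^2+O(\kappa^4),\\
\Lambda_O&=1+m+\sqrt{(1+m)^2-4m\sin^2\kappa}=2(1+m)-\tfrac{2m}{1+m}\kappa^2+O(\kappa^4).
\end{align*}
They are simple within their blocks. Their eigenvectors $\chi_A(\kappa)$, $\chi_O(\kappa)$ are analytic, and we normalize them to have $e$-component and $f$-component $1$, respectively. The remaining component is odd in $\kappa$ and imaginary.

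\subsection{Reduction near a resonance of order $k$}

Let $\Pi_c$ be the spectral projection onto $\chi_A$ in the harmonics $\pm1$ and onto $\chi_O$ in the harmonics $\pm k$. At the corner these are the only pairs of a harmonic and an eigenvalue for which the symbol of $\cD$ vanishes. Moreover the symbol tends to $1$ as $|j|\to\infty$. Hence $\cD^{-1}(1-\Pi_c)$ is uniformly bounded on band-limited zero-mean functions.

Let $U=(u,v)$ range over a fixed ball of $H^1(\R;\mathbb C^2)$, and $\Omega$ over a compact subset of $(0,\infty)$. Write $Y=Y_c+Z$, with $\Pi_cZ=0$ and
\[
Y_c=\sqrt{d_1/B}\,\Big(\chi_A(-i\eps\partial_x)\cP u\;e^{i\tau}+\chi_O(-i\eps\partial_x)\cP v\;e^{i(k\tau+\varphi)}\Big)+\text{c.c.}
\]
The noncritical part of \eqref{env} is a fixed point equation for $Z$ with Lipschitz constant $O(\eps)$ on any fixed ball of $\cX^1$. Its unique solution satisfies
\begin{equation}\label{Z}
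Z=\eps\alpha\,\cD^{-1}(1-\Pi_c)\Pi\cA Y_c^2+O(\eps^2)\quad\text{in }\cX^1 .
\end{equation}
The critical part, divided by $\eps^2$, reads
\begin{equation}\label{crit}
\eps^{-2}\cD Y_c+\Pi_c\cA\big[-\alpha\eps^{-1}Y_c^2-2\alpha\eps^{-1}Y_cZ+\gamma Y_c^3+O(\eps)\big]=0 .
\end{equation}
The function $Y_c^2$ contains only the harmonics $0,\pm2,\pm(k\pm1),\pm2k$. By \eqref{hyp}, the singular term $\alpha\eps^{-1}\Pi_c\cA Y_c^2$ therefore vanishes identically.

The other terms in the bracket are bounded in $\cX^1$. Each Fourier multiplier occurring in them, and $\Pi_c$ itself, differs from its value at $\kappa=0$ and at the corner by $O(\eps|\zeta|+\eps^2)$. So we may replace these multipliers by those values, and $\cA$ and $\cP$ by the identity, with an error $O(\eps)$ in $\cX^0$. The resulting cubic terms are computed in the appendix. Equation \eqref{crit} becomes
\[
D_Au=d_1n_1,\qquad D_Ov=d_1n_2
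\]
on the band $|\zeta|\le\pi/(4\eps)$, where, in $L^2$,
\[
n_1=(|u|^2+2|v|^2)u+O(\eps),\qquad n_2=(2|u|^2+|v|^2)v+O(\eps).
\]
By \eqref{param} the symbols are
\[
D_A=d_1+\zeta^2\big(d_1+O(\eps^2+\kappa^2)\big),\qquad D_O=d_2\Omega^2+\zeta^2\big(d_2+O(\eps^2+\kappa^2)\big),
\]
and the coefficients of $\zeta^2$ are bounded below by a positive constant on the band. Thus $d_1\cP D_A^{-1}$ and $d_1\cP D_O^{-1}$ differ from $(1-\partial_x^2)^{-1}$ and $\rho(\Omega^2-\partial_x^2)^{-1}$ by $O(\eps)$, as operators from $L^2$ to $H^1$. We set
\[
F_\eps(U,\Omega)=\big(u-d_1\cP D_A^{-1}n_1,\ v-d_1\cP D_O^{-1}n_2\big).
\]
Let $F_0$ be the corresponding integral form of \eqref{cnls}.

All the symbols are analytic in $(m,\omega^2)$. The estimates therefore persist on the complexified spaces and for $\Omega$ in a complex neighbourhood. The operators are also strongly continuous in $\eps>0$.

Every step commutes with the symmetries of the chain, which act as follows:
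\begin{equation}\label{action}
\begin{array}{ll}
\tau\to\tau+\tau_0:&(u,v)\to(e^{i\tau_0}u,\ e^{ik\tau_0}v),\\
\tau\to-\tau:&(u,v)\to(\bar u,\ e^{-2i\varphi}\bar v),\\
n\to2c-1-n:&(u,v)(x)\to\big((-1)^{1-c}u,\ -v\big)(-x).
\end{array}
\end{equation}
With our choice of $\varphi$, condition \eqref{sym} says that $U$ belongs to the real Hilbert space
\[
\cH=\{U\in H^1(\R;\mathbb C^2):\ U(-x)=\overline{U(x)}\}.
\]
This space excludes the infinitesimal translation and both phase rotations of a real even solution of \eqref{cnls}. We have proved the following.

\begin{theorem}\label{reduction}
On bounded sets and for small $\eps$, the solutions of \eqref{force} with the symmetry \eqref{sym} correspond one-to-one to the zeros of $F_\eps$ in $\cH$. The map $F_\eps$ is analytic in $(U,\Omega)$, continuous in $\eps$, and equivariant under \eqref{action}. It satisfies $F_\eps-F_0=O(\eps)$ in $H^1$, uniformly on a fixed complex neighbourhood. For $U_0$ in a bounded subset of $H^2$, each of the quantities $\|U-U_0\|_{H^1}$ and $\|y-y[U_0]\|_\eps$ is at most a constant times the other, plus $O(\eps)$.
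\end{theorem}

By Cauchy's estimates, derivatives of $F_\eps$ in $(U,\Omega)$ also converge at the rate $O(\eps)$. The implicit function theorem can therefore be applied uniformly in $\eps$.

\section{Homoclinic bifurcations in the continuum limit}\label{sec:limit}

Coupled Schr\"odinger equations were derived formally for lattices in \cite{Ko,JK}. Their local bifurcations are studied in \cite{Ya,YY}, and global continua of positive solutions in three dimensions in \cite{BZZ}. We need the invertibility of the linearization along an entire branch of \eqref{cnls}, and we give a direct proof of this auxiliary fact. A real $H^1$ solution $(a,b)$ is called \emph{bell-shaped} if both components are positive, even, and nonincreasing on $[0,\infty)$.

\subsection{The range of $\Omega$}

For a bell-shaped solution and $x\ge0$, put
\[
P=a^2,\quad Q=b^2,\quad w_1=-\frac{a'}a,\quad w_2=-\frac{b'}b,\quad\theta=-\frac1{PQ}\int_x^\infty PQ' .
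\]
Then $1-\theta=-(PQ)^{-1}\int_x^\infty QP'$, so $0<\theta<1$. At infinity $w_1\to1$, $w_2\to\Omega$ and $\theta\to\Omega/(1+\Omega)$. Multiplying the two equations by $a'$ and $b'$ and integrating over $[x,\infty)$, we obtain
\begin{equation}\label{energy}
1-w_1^2=\tfrac12P+2(1-\theta)Q,\qquad\rho^{-1}(\Omega^2-w_2^2)=2\theta P+\tfrac12Q .
\end{equation}
Since $w_1'=w_1^2-a''/a$ and $w_2'=w_2^2-b''/b$, it follows that
\begin{equation}\label{three}
\begin{aligned}
w_1'&=z_1:=\tfrac12P+2\theta Q,\\
w_2'&=z_2:=\rho\big(\tfrac12Q+2(1-\theta)P\big),\\
\theta'&=2\theta w_1-2(1-\theta)w_2 .
\end{aligned}
\end{equation}
In particular $w_1,w_2>0$ for $x>0$, and $\theta'(0)=\theta'(\infty)=0$. One more differentiation gives
\begin{equation}\label{theta}
(PQ\theta')'=PQ\,\big(P\,\Gamma_A(\theta)+Q\,\Gamma_O(\theta)\big),
\end{equation}
where
\[
\Gamma_A=\theta-4\rho(1-\theta)^2,\qquad\Gamma_O=4\theta^2-\rho(1-\theta).
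\]
These functions increase on $[0,1]$. By \eqref{s} they vanish at $\theta_A=s_A/(1+s_A)$ and $\theta_O=s_O/(1+s_O)$, respectively, and both numbers exceed $\frac12$. Let $\sigma=\pm1$ be the sign of $s_A-s_O$, and put $\Delta=4\theta(1-\theta)-\frac14$.

\begin{lemma}\label{range}
On $[0,\infty]$, the function $\theta$ lies strictly between $\theta_A$ and $\theta_O$, and $\sigma\theta'\geq0$, $\sigma\Delta>0$. In particular $\Omega\in I$.
\end{lemma}

\begin{proof}
Multiply \eqref{theta} by the positive part of $\theta-\max(\theta_A,\theta_O)$ and integrate. The left side is nonpositive, so $\theta\le\max(\theta_A,\theta_O)$. Equality at a finite point would give $\theta'=0$ and $\theta''>0$ there, which is impossible. The lower bound is analogous. Hence $\sigma\Gamma_A<0<\sigma\Gamma_O$ for finite $x$.

Next,
\[
(a'b-ab')'=ab\,\big[1-\Omega^2+(2\rho-1)P+(\rho-2)Q\big].
\]
The bracket is strictly decreasing, and $a'b-ab'$ vanishes at $0$ and at $\infty$. So $a'b-ab'>0$ for $x>0$, which means that $Q/P$ is strictly decreasing.

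Suppose that $\sigma\theta'<0$ on a maximal interval. On this interval $\sigma(\Gamma_A+\Gamma_OQ/P)$ is strictly decreasing. By \eqref{theta}, the function $\sigma PQ\theta'$, which vanishes at both ends, first increases and then decreases. It is therefore positive, a contradiction. Thus $\sigma\theta'\ge0$.

It remains to exclude $\theta(\infty)=\theta_A$. The function $d=\sigma(\theta_A-\theta)$ is positive and nonincreasing, and $\sigma\Gamma_A\geq-Cd$. Integrating \eqref{theta} over $[x,\infty)$ gives $-d'(x)\le Cd(x)\int_x^\infty P$. The last factor is integrable, so $d(\infty)>0$.

Finally, for $\sigma=1$ we have $\theta<4\rho(1-\theta)^2$ and $\rho(1-\theta)<4\theta^2$. The product of these inequalities is $\Delta>0$. For $\sigma=-1$ both are reversed.
\end{proof}

\subsection{Nondegeneracy}

\begin{lemma}\label{nondeg}
At a bell-shaped solution, $D_UF_0$ is invertible on $\cH$.
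\end{lemma}

\begin{proof}
The operator is the identity minus a compact operator, so it suffices to prove injectivity. The imaginary parts of a kernel element are odd. They solve the two scalar Schr\"odinger equations whose decaying solutions are the multiples of $a$ and of $b$. Hence they vanish.

Let $(\delta a,\delta b)$ be a real even kernel element, and let $\delta$ denote the induced first variation of the quantities above. The linearized equation gives
\[
\delta w_1=-P^{-1}\int_x^\infty P\,(\delta P+2\,\delta Q),
\]
and similarly for $\delta w_2$. These variations decay exponentially, so $\delta a/a$ and $\delta b/b$ are bounded. It follows that $\delta w_1,\delta w_2=O(P+Q)$ and that $\delta\theta$ is bounded. The integrations leading to \eqref{energy} and \eqref{three} can thus be linearized.

Since $\Delta\ne0$, equation \eqref{energy} determines $P$ and $Q$ as functions of $(w_1,w_2,\theta)$. Then \eqref{three} is a closed system, and $(\delta w_1,\delta w_2,\delta\theta)$ solves its variational equation. From \eqref{energy},
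\[
\partial_\theta P=-\frac{2z_2}{\rho\Delta},\qquad\partial_\theta Q=\frac{2z_1}\Delta,\qquad\partial_{w_2}Q=\frac{w_2}{\rho\Delta}.
\]
We also have $z_1=1-w_1^2+2(2\theta-1)Q$ and $z_2=\Omega^2-w_2^2-2\rho(2\theta-1)P$. Therefore
\begin{gather*}
\partial_\theta z_1=4Q+\frac{4(2\theta-1)z_1}\Delta,\qquad\partial_\theta z_2=-4\rho P+\frac{4(2\theta-1)z_2}\Delta,\\
\partial_{w_2}z_1=\frac{2(2\theta-1)w_2}{\rho\Delta}.
\end{gather*}
Remove the component along the flow by setting
\[
\xi=\delta w_2-\frac{z_2}{z_1}\,\delta w_1,\qquad\eta=\delta\theta-\frac{\theta'}{z_1}\,\delta w_1 .
\]
Then $\xi'=c_{11}\xi+c_{12}\eta$ and $\eta'=c_{21}\xi+c_{22}\eta$, with continuous coefficients and
\begin{align*}
c_{12}&=\partial_\theta z_2-\frac{z_2}{z_1}\partial_\theta z_1=-4\Big(\rho P+\frac{z_2}{z_1}Q\Big)<0,\\
c_{21}&=-2(1-\theta)-\frac{\theta'}{z_1}\partial_{w_2}z_1<0,\\
c_{22}&=2(w_1+w_2)-\frac{\theta'}{z_1}\partial_\theta z_1\ \longrightarrow\ 2(1+\Omega)\quad(x\to\infty).
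\end{align*}
The sign of $c_{21}$ follows from $\theta>\frac12$ and $\theta'\Delta\geq0$. Since $z_1\geq\frac12(P+Q)$, the function $\eta$ is bounded. Evenness gives $\delta w_1(0)=\delta w_2(0)=0$, so $\xi(0)=0$.

Suppose $\eta(0)>0$. The system for $(-\xi,\eta)$ has positive off-diagonal coefficients, so $-\xi\ge0$ and $\eta>0$ for all $x\geq0$. Then $\eta'\ge c_{22}\eta$, and $\eta$ is unbounded. The case $\eta(0)<0$ is excluded in the same way. Hence $\delta\theta(0)=0$, and \eqref{energy} gives $\delta a(0)=\delta b(0)=0$. The kernel element has zero Cauchy data and vanishes.
\end{proof}

\subsection{Bifurcations from $(a_*,0)$ and $(0,b_*)$}\label{sec:LS}

At $(a_*,0)$, the $u$-block of the linearization has the kernel spanned by $a_*'$ and $ia_*$, which meets $\cH$ trivially. The $v$-block is $-\partial_x^2+\Omega^2-s_A(s_A+1)\sech^2x$. So the kernel in $\cH$ is nontrivial exactly when $\Omega=s_A-p$, and it is then spanned by $\Psi=(0,i^p\psi_p)$.

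Near such a point we solve
\begin{equation}\label{border}
F_\eps(U,\Omega)=G\,\Psi,\qquad\langle U,\Psi\rangle=\lambda,
\end{equation}
for $(U,G)\in\cH\times\R$, where $\langle\cdot,\cdot\rangle$ is the real $L^2$ product. For $\eps=0$ the linearization is Fredholm of index zero. It is injective, as one sees by pairing the $v$-equation with $(\Omega^2-\partial_x^2)i^p\psi_p$. We obtain $U(\lambda,\Omega,\eps)$ and $G(\lambda,\Omega,\eps)$, analytic on a fixed complex neighbourhood of $(0,s_A-p)$, continuous in $\eps$, and within $O(\eps)$ of their values at $\eps=0$. The zeros of $F_\eps$ near the point are given by $G=0$.

For $\eps=0$ the symmetry $v\to-v$ makes $G$ odd in $\lambda$. The same pairing gives
\begin{equation}\label{G0}
G(\lambda,\Omega,0)=C\lambda\,\big(\Omega^2-(s_A-p)^2-\vartheta\lambda^2+\text{higher order}\big),\qquad C>0 .
\end{equation}
For $p=0$ the coefficient $\vartheta$ is known from Yang's calculation \cite{Ya}, as used in \cite{JK}. Here is a short derivation. Replacing the term $\rho|v|^2v$ in \eqref{cnls} by $\rho'|v|^2v$ adds $(\rho'-\rho)\int\psi_0^4$ to $\vartheta$. Take $\rho'=4s_A^2/(1+s_A)$ and $\Omega=s_A$. Then $(a,ta^{s_A})$ solves the modified system for every $t$, where $a$ is the positive even homoclinic solution of $a''=a-a^3-2t^2a^{2s_A+1}$. The modified coefficient is therefore zero, and
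\[
\vartheta=4\Big(\frac{s_O^2}{1+s_O}-\frac{s_A^2}{1+s_A}\Big)\int\psi_0^4\ \neq0 .
\]

The substitution $(u,v,x)\to(\sqrt\rho\,v/\Omega,\ \sqrt\rho\,u/\Omega,\ \Omega x)$ preserves the form of \eqref{cnls}. It replaces $(\Omega,\rho,s_A,s_O)$ by $(1/\Omega,1/\rho,1/s_O,1/s_A)$. Hence $(0,b_*)$ undergoes a nondegenerate pitchfork at $\Omega=s_O$, with kernel $\Psi$ proportional to $(\sech^{1/s_O}(s_Ox),0)$. We use \eqref{border} at this point as well.

\subsection{The global branch}

\begin{lemma}\label{arc}
For each $\Omega\in I$ there is exactly one bell-shaped solution $(a_\Omega,b_\Omega)$. It is analytic in $\Omega$, and tends to $(a_*,0)$ as $\Omega\to s_A$ and to $(0,b_*)$ as $\Omega\to s_O$.
\end{lemma}

\begin{proof}
We first prove compactness. By \eqref{energy}, $P$ and $Q$ are uniformly bounded and $P(0)+Q(0)\geq\frac12$. By \eqref{three}, $\int_0^\infty(P+Q)\le2$, so $P+Q\le2/x$. Hence $a''\geq a/4$ and $b''\geq b/4$ beyond a fixed point, and $a/a(0)$ and $b/b(0)$ decay exponentially at a uniform rate. The bell-shaped solutions thus form a relatively compact set in $H^1$.

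A limit point is bell-shaped, or equals $(a_*,0)$ or $(0,b_*)$. In the second case $b/b(0)$ converges to a positive eigenfunction of the $v$-block, which forces $\Omega=s_A$. Likewise the third case forces $\Omega=s_O$.

Next, real even solutions close to a bell-shaped one are bell-shaped. On a compact interval this follows from $C^2$ convergence, since the components have negative derivatives for $x>0$ and negative second derivatives at $0$. Beyond it, each component is a decaying solution of an equation $h''=q(x)h$ with $q>0$, so it stays positive and decreasing. The same argument, applied to $(a,b/\lambda)$, shows that the local branch \eqref{G0} with $p=0$ is bell-shaped for small $\lambda>0$. This branch is real by uniqueness in \eqref{border}.

By Lemmas \ref{range} and \ref{nondeg}, the projection of the set of bell-shaped solutions to $I$ is a proper local homeomorphism. The number of solutions is therefore constant on $I$. As $\Omega\to s_A$, all of them converge to $(a_*,0)$, where \eqref{G0} gives exactly one with $\lambda>0$. The limit at $s_O$ follows from compactness and Lemma \ref{range}.
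\end{proof}

\section{Exact breather solutions and comparison with formal results}\label{sec:proof}

On each compact subinterval of $I$, Theorem \ref{reduction} and Lemma \ref{nondeg} give a locally unique zero of $F_\eps$ within $O(\eps)$ of $(a_\Omega,\pm b_\Omega)$. It is analytic in $\Omega$. To prove Theorem \ref{main} it remains to solve $G=0$ near the two ends. The pieces then agree on their overlaps by local uniqueness, and for small $\delta$ the uniqueness neighbourhoods cover the $\delta$-neighbourhood of the arc.

At the optic end we always have $G(0,\Omega,\eps)=0$. Indeed, equivariance under $\tau\to\tau+2\pi/k$ shows that $F_\eps$ preserves the subspace $u=0$, on which the linearization at $(0,b_*)$ is invertible. The resulting breather is invariant under this shift and has a nonzero $k$-th harmonic, so its minimal period is $2\pi/(k\omega)$. A breather with $u\ne0$ has minimal period $2\pi/\omega$.

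\subsection{Breathers without time-reversal symmetry}

Let $\varphi=\pi/2$. By \eqref{action}, time reversal acts on $\cH$ as $(\bar u,-\bar v)$, and the shift by $\pi$ acts as $(-u,(-1)^kv)$. Together they realize all four sign changes of a real pair. At each end of the arc there is thus a symmetry which fixes the base point and reverses $\Psi$. By uniqueness in \eqref{border}, $G$ is odd in $\lambda$.

Write $G=\lambda\tilde G(\lambda^2,\Omega,\eps)$. By section \ref{sec:LS}, both $\partial_\Omega\tilde G$ and $\partial_{\lambda^2}\tilde G$ are nonzero at the base point. Near the acoustic end, $G=0$ is therefore equivalent to
\begin{equation}\label{fork}
\lambda=0\qquad\text{or}\qquad\lambda^2=(\Omega-\Omega_A(\eps))\,h(\Omega,\eps).
\end{equation}
Here $\Omega_A=s_A+O(\eps)$ is continuous, and $h=h(\Omega,0)+O(\eps)$ is analytic in $\Omega$ and nonzero. The optic end is the same, with $\Omega_O$ in place of $\Omega_A$.

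We have $\hat\Omega-s_A=(\Omega-\Omega_A)(1+O(\eps))$. So the positive root in \eqref{fork} differs by $O(\eps)$ from the root for $\eps=0$ at $\hat\Omega$, and likewise at the other end. This gives the error estimate uniformly on $I_\eps$.

Along the open branch, $u$ and $v$ both have nonzero real parts. Near the ends this holds because $\lambda\ne0$. Suppose that $y(\tau_0+\tau)$ were even in $\tau$. By \eqref{action}, $e^{i\tau_0}u$ and $ie^{ik\tau_0}v$ would be real-valued. A function with constant phase, nonzero even real part and odd imaginary part is real. Hence $e^{i\tau_0}$ and $ie^{ik\tau_0}$ would both be real, which is impossible. This proves Theorem \ref{main}(i).

\subsection{Time-reversible breathers}

Let $\varphi=0$, so that $k$ is odd. Time reversal now acts by complex conjugation. By local uniqueness the solutions near the arc are real, so the breathers are even in $\tau$. No symmetry of the chain makes $G$ odd, and we compare with a problem that has one.

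Replace $\cA$ by $\cP$ in \eqref{env}, and mark the resulting objects by $\natural$. Section \ref{sec:red} applies to $F_\eps^\natural$ without change. This equation also commutes with the shift of the variable $n\bmod4$ by $2$ at fixed $x$. That shift reverses $e$ and $g$, and acts as $(u,v)\to(-u,v)$. Together with the time shift by $\pi$ it gives all sign changes. So $G^\natural$ has the form \eqref{fork} at both ends, and this defines $\Omega_A(\eps)$ and $\Omega_O(\eps)$.

Now insert the weight $e^{\nu_0|\zeta|}$ into all norms, with $0<\nu_0<\pi/(2s_O)$. The weight is submultiplicative and commutes with Fourier multipliers, so the estimates for $F^\natural_\eps$ are unchanged. The base points and the vectors $\Psi$ are powers of hyperbolic secants and belong to the weighted space. In that space $1-D_UF_0$ is Hilbert-Schmidt, as one sees from its kernel in Fourier variables. The linearization of \eqref{border} is therefore still Fredholm of index zero, and it is still injective. Consequently $U^\natural(\lambda,\Omega,\eps)$ and the associated $Y^\natural$ are bounded in the weighted norms, on a fixed complex neighbourhood of each end.

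By \eqref{alias},
\[
\|(\cA-\cP)N(\eps Y^\natural)\|_{\cX^1}\le Ce^{-\pi\nu_0/(4\eps)} .
\]
We insert this estimate in the contraction for $Z$, then in \eqref{crit}, and then in \eqref{border}. Only powers of $\eps$ are lost. So, for some $\nu>0$ and small $\eps$,
\[
|G-G^\natural|+\|U-U^\natural\|_{H^1}\le\mu:=e^{-2\nu/\eps}.
\]

Consider the acoustic end, with $|\Omega-\Omega_A|\geq\mu^{1/2}$. In a fixed disc, $G^\natural$ has three roots $0,\pm\lambda^\natural$, with $|\lambda^\natural|\geq\mu^{1/4}/C$. The root $\lambda^\natural$ is real for $\Omega\in I_\eps$ and imaginary otherwise. On the circles of radius $\mu^{1/3}$ about these roots, $|G^\natural|\geq\mu^{5/6}/C>\mu$. By Rouch\'e's theorem, $G$ has one root inside each circle and no other root in the disc. Since $G$ is real on the real axis, a root is real exactly when the centre of its circle is real.

The optic end is identical. The roots have moved by at most $\mu^{1/3}$, so the $O(\eps)$ estimate for the $\natural$ branch carries over. This proves Theorem \ref{main}(ii).

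\subsection{Further bifurcations of the acoustic breather}

For $1\le p<s_A$, divide $G$ by $\lambda$. By \eqref{G0}, the quotient is an $O(\eps/|\lambda|)$ perturbation of an analytic function with a simple zero at $\Omega=s_A-p+O(\lambda^2)$. This zero persists for $|\lambda|\geq C\eps$. The corresponding solution is $U=(a_*,0)+\lambda\Psi+O(\lambda^2+\eps)$, which proves the first part of Theorem \ref{nodal}.

Time reversal fixes $(a_*,0)$ and multiplies $\Psi$ by $(-1)^pe^{-2i\varphi}$. This factor is $-1$ in the first two cases of the theorem. In the third case, the symmetry $y(\tau)\to-y(\tau+\pi)$ acts as $(u,-v)$. In all three cases $G$ is odd, and $G/\lambda=0$ can be solved for $\Omega$ as an analytic function of $\lambda^2$ on $|\lambda|\le\lambda_0$. This completes the proof.

\subsection{Comparison with the corner of order three}

By \eqref{param}, a curve on which $\Omega\to s$ leaves the corner with slope
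\[
\frac{dm}{d(\omega^2)}=\frac12-\frac{k^2(k^2-1)}{2\,[(k^2-2)s^2-k^2]} .
\]
For $k=3$ we have $\rho=81/7$, $s_A\approx6.322$ and $s_O\approx3.679$. The slopes are approximately $0.367$ and $0.080$, the values obtained formally in \cite{JK}. Theorem \ref{nodal} adds the six lines $p=1,\dots,6$. For $k\geq8$, the same formula and \eqref{order} show that the period multiplying line lies above the acoustic bifurcation line, opposite to the case $k=3$.

If $V$ is even and $k=3$, the symmetry $y(\tau)\to-y(\tau+\pi)$ acts trivially on $U$. The breathers $y^{\Omega,\pm}$ then contain only odd harmonics. They are small, smooth and even in time, so they belong to the class covered by \cite[Theorem 1]{JK}. They provide the exact homoclinic orbits of the four-dimensional map sought in that paper.

\section{Summary and conclusions}\label{sec:sum}

Near every corner satisfying \eqref{hyp}, acoustic and optic breathers are joined by a branch of exact mixed breathers. We have determined the sector in which this branch exists, its shape to leading order, and its local uniqueness. The limit system depends on $k$ only through $\rho$, and the potential only sets the amplitude. The sector reverses its orientation between $k=7$ and $k=8$. The branches which end in exact pitchforks consist of breathers that are not time-reversible.

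Several questions are not settled here. For $k=2$ and $\alpha\neq0$, the quadratic term in \eqref{crit} is no longer removed by the selection of harmonics, and our reduction does not apply. In Theorem \ref{main}(ii) we bound the imperfection of the pitchforks, but do not prove that it is nonzero. We have not studied stability, or the global continuation of the branches of Theorem \ref{nodal}.

\appendix
\section*{Appendix}

We compute the cubic terms in \eqref{crit} at $\kappa=0$ and at the corner. Put $(A_1,A_2)=\sqrt{d_1/B}\,(u,e^{i\varphi}v)$ and $Y_0=eA_1e^{i\tau}+fA_2e^{ik\tau}+\text{c.c.}$ Since $e^2=f^2=1$,
\[
\Pi Y_0^2=A_1^2e^{2i\tau}+A_2^2e^{2ik\tau}+2g\big(A_1A_2e^{i(k+1)\tau}+\bar A_1A_2e^{i(k-1)\tau}\big)+\text{c.c.}
\]
At $\kappa=0$, the operator $L$ equals $0$ on the pattern $1$ and $2$ on the pattern $g$. As $\omega^2=2/(k^2-1)$, the operator $\cD^{-1}$ leaves the first two terms unchanged and multiplies the other two by
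\[
R_\pm=\Big(1-\frac{k^2-1}{(k\pm1)^2}\Big)^{-1}=\frac{1\pm k}2 .
\]
Note that $R_++R_-=1$ for every $k$. By \eqref{Z}, the limit of the bracket in \eqref{crit}, without the singular term, is
\[
-2\alpha^2\,Y_0\,\cD^{-1}\Pi Y_0^2+\gamma Y_0^3 .
\]

A cubic monomial carries the pattern $e$ exactly when it is odd in $(A_1,\bar A_1)$ and even in $(A_2,\bar A_2)$. Among these, only $|A_1|^2A_1$ and $|A_2|^2A_1$ belong to the first harmonic. The coefficient of $e\,e^{i\tau}$ is therefore
\begin{align*}
&-2\alpha^2\big(|A_1|^2+2(R_++R_-)|A_2|^2\big)A_1+3\gamma\big(|A_1|^2+2|A_2|^2\big)A_1\\
&\qquad=-B\big(|A_1|^2+2|A_2|^2\big)A_1,
\end{align*}
because $3\gamma-2\alpha^2=-B$. In the same way, the coefficient of $f\,e^{ik\tau}$ is $-B(2|A_1|^2+|A_2|^2)A_2$. Returning to $(u,v)$ gives the leading terms of $n_1$ and $n_2$.

\begin{thebibliography}{99}
\bibitem{MA} MacKay R S and Aubry S 1994 Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators \emph{Nonlinearity} \textbf{7} 1623--1643
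\bibitem{FW} Flach S and Willis C R 1998 Discrete breathers \emph{Phys.\ Rep.} \textbf{295} 181--264
\bibitem{LSM} Livi R, Spicci M and MacKay R S 1997 Breathers on a diatomic FPU chain \emph{Nonlinearity} \textbf{10} 1421--1434
\bibitem{Yo} Yoshimura K 2011 Existence and stability of discrete breathers in diatomic Fermi-Pasta-Ulam type lattices \emph{Nonlinearity} \textbf{24} 293--317
\bibitem{JN} James G and Noble P 2004 Breathers on diatomic Fermi-Pasta-Ulam lattices \emph{Physica D} \textbf{196} 124--171
\bibitem{AK} Arioli G and Koch H 2018 Some breathers and multi-breathers for FPU-type chains, arXiv:1809.04311
\bibitem{HLW} Hofstrand A, Li H and Weinstein M I 2022 Discrete breathers of nonlinear dimer lattices: bridging the anti-continuous and continuous limits, arXiv:2210.04387
\bibitem{JK} James G and Kastner M 2006 Bifurcations of discrete breathers in a diatomic Fermi-Pasta-Ulam chain, arXiv:nlin/0606049
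\bibitem{CAR} Cuevas J, Archilla J F R and Romero F R 2010 Stability of non-time-reversible phonobreathers, arXiv:1011.5450
\bibitem{Kou} Koukouloyannis V 2012 Non-existence of phase-shift breathers in one-dimensional Klein-Gordon lattices with nearest-neighbor interactions, arXiv:1204.4929
\bibitem{J} James G 2003 Centre manifold reduction for quasilinear discrete systems \emph{J.\ Nonlinear Sci.} \textbf{13} 27--63
\bibitem{FP} Friesecke G and Pego R L 1999 Solitary waves on FPU lattices: I. Qualitative properties, renormalization and continuum limit \emph{Nonlinearity} \textbf{12} 1601--1627
\bibitem{Ko} Konotop V V 1996 Small-amplitude envelope solitons in nonlinear lattices \emph{Phys.\ Rev.\ E} \textbf{53} 2843--2858
\bibitem{Ya} Yang J 1997 Classification of the solitary waves in coupled nonlinear Schr\"odinger equations \emph{Physica D} \textbf{108} 92--112
\bibitem{YY} Yagasaki K and Yamazoe S 2020 Bifurcations and spectral stability of solitary waves in coupled nonlinear Schr\"odinger equations, arXiv:2005.10317
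\bibitem{BZZ} Bartsch T, Zhong X and Zou W 2019 Normalized solutions for a coupled Schr\"odinger system, arXiv:1908.11629
\end{thebibliography}

\end{document}
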